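\documentclass[10pt,rmp,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Recurrence times in mushroom billiards beyond the power law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the recurrence time statistics of mushroom billiards beyond the leading power law. For every width of the foot we give an exact formula for the probability of each recurrence time, and a necessary and sufficient condition for that time to occur. We also find the first correction to the tail $C/\tau^2$. It is of order $\tau^{-5/2}$ when the border of the regular region has rational rotation number. For almost every width it is typically $B\ln\tau/\tau^3$, with Gaussian fluctuations of size $\sigma\sqrt{\ln\tau}/\tau^3$. The constants $B$ and $\sigma$ are elementary functions of the width. A convergence criterion gives the sharp size of the largest deviations from the power law.
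\end{abstract}

\maketitle

{\bf\noindent
A chaotic trajectory in a mushroom billiard can be held in the hat for a long time by marginally unstable periodic orbits. A typical mushroom has infinitely many families of these orbits, and they accumulate at the border of the regular region. The coefficient of the resulting power law is dominated by the shortest families. Here we show that in the next order the long families weigh as much as the short ones. Each adds a constant and a periodic oscillation to the recurrence statistics. The constants build up a logarithm, and the oscillations combine into a Gaussian law.}

\section{Introduction}

Long recurrence times are the standard signature of stickiness in Hamiltonian systems with mixed phase space~\cite{karney}. The mushroom billiards of Bunimovich~\cite{bun01}, in which a semicircular hat of radius $R$ is attached to a foot of width $2r$, are a natural place to calculate them, because regular and chaotic motion are separated by a smooth border. Altmann, Motter and Kantz~\cite{amk} observed two effects in the recurrence time statistics (RTS) of these billiards: the recurrence times appear periodically, and their cumulative distribution decays as $\tau^{-2}$. They attributed both to families of marginally unstable periodic orbits (MUPOs) in the hat.

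Both effects have been studied further. Dietz {\it et al.}~\cite{dietz} showed that at most three delay times occur at fixed angular momentum. Miyaguchi~\cite{miya} found all the escape times for $r/R=1/2$ and left other widths open. Almost every mushroom has infinitely many MUPOs~\cite{afmkr}, but some have none~\cite{dg,bun14}. Dettmann and Georgiou~\cite{dg} calculated the leading coefficient of the survival probability as a sum over MUPOs. Dettmann~\cite{dett} treated MUPO-free mushrooms whose border rotation number has bounded partial quotients. There the survival probability is of order $t^{-2}$ instead of $t^{-1}$, so the exponent of Ref.~\cite{amk} does not hold for all widths. To our knowledge, neither the set of recurrence times for a general width nor the correction to the power law for a typical width has been determined.

In this article we determine both. The reduction to a circle rotation follows Refs.~\cite{dietz,dett}, the analysis of a single rotation is Slater's three-gap argument~\cite{slater}, and Farey fractions have been used for related escape problems in Refs.~\cite{bgz,bd}. The main new step is an estimate for each family that is uniform in its period. It is precise enough for infinitely many families to be summed beyond leading order.

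The results are stated in Sec.~\ref{sec.results}. In Sec.~\ref{sec.farey} we relate recurrences and MUPOs to Farey fractions, and in Sec.~\ref{sec.proofs} we prove the results. The last section contains the conclusions.

\section{Exact description of stickiness}\label{sec.results}

We set $R=1$ and fix $0<r<1$. Trajectories enter the hat through the opening of the foot, distributed according to the normalized invariant (flux) measure. The recurrence time $T$ is the number of steps of the collision map from the last collision in the foot to the next one, that is, one plus the number of reflections in the hat. We denote its distribution by $P(T)$ and put $Q(\tau)=\sum_{T\ge\tau}P(T)$. When the chaotic component is ergodic, these are the frequencies measured along a typical trajectory, as in Ref.~\cite{amk}. We use neither ergodicity nor the shape of the foot.

Let
\[
\rho=\frac2\pi\arccos r,\qquad \omega_*=\frac{\rho}{1+\rho},\qquad \kappa=\frac{\pi r}{4\sqrt{1-r^2}} .
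\]
For $\omega\in\Omega=[\omega_*,1/2]$ and $\lambda=\omega/(1-\omega)$, define
\begin{equation}\label{eq.Hw}
H(\omega)=\frac{2}{\pi(1+\lambda)}\arccos\frac{\cos(\pi\lambda/2)}{r},\qquad
w(\omega)=\frac{\pi^2}{4r}(1+\lambda)^3\sin\frac{\pi\lambda}{2},
\end{equation}
and $w_*=w(\omega_*)$. We will see that $\omega$ is a rotation number, $\omega_*$ its value at the border of the regular region, $H$ the size of a hole, and $w$ the invariant density.

All fractions are in lowest terms. The families of MUPOs correspond to the fractions $v=p/q\in\Omega$ with $qH(v)<1$, and we call these fractions MUPOs. Their weights are
\[
c_v=w(v)\,[1-qH(v)]^2 ,
\]
and we set $c_v=0$ for all other fractions. We write $\bar p$ for the inverse of $p$ modulo $q$, and $\psi(x)=x-\lfloor x\rfloor-1/2$. Define
\begin{equation}\label{eq.CMS}
C=\sum_v\frac{c_v}{q},\qquad M(\tau)=2\sum_{q<\tau}c_v,\qquad
S(\tau)=\sum_{q<\tau}f_v\Big(\frac{\tau-1/2}{q}\Big),
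\end{equation}
where $f_v(x)=c_v[\psi(x+\bar p/q)+\psi(x-\bar p/q)]$ and the sums run over MUPOs. If $\omega_*$ is rational it is a MUPO, and its term in $C$ is halved.

The {\it parents} of a fraction $p/T\in(0,1)$ are the Farey neighbors $v_-=p_-/q_-<v_+=p_+/q_+$ with $p=p_-+p_+$ and $T=q_-+q_+$. For any two Farey neighbors we put
\[
\alpha=q_-\omega-p_-,\qquad \beta=p_+-q_+\omega .
\]
The notation $A\lesssim A'$, or $A=O(A')$, allows a constant that depends only on $r$, and $x_+=\max(x,0)$. The results are the following.

\begin{itemize}
\item[({\it i})] {\bf Recurrence times that occur.} For every $r$ we have $P(1)=0$ and, for $T\geq2$,
\begin{equation}\label{eq.P}
P(T)=\sum_{\substack{0<p<T\\ \gcd(p,T)=1}}\int_\Omega\min(\alpha+\beta-H,\ \alpha+H-\beta,\ \beta+H-\alpha)_+\,w\,d\omega ,
\end{equation}
with $\alpha,\beta$ formed from the parents of $p/T$. The time $T=2$ always occurs. For $T\ge3$, $P(T)>0$ if and only if some fraction $p/T<1/2$ satisfies one of these conditions:

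(a) $p/T\ge\omega_*$, and either $v_-<\omega_*$ or one of the parents is a MUPO;

(b) $p/T<\omega_*<v_+$, and $H(\omega)>T\omega-p$ for some $\omega\in(\omega_*,v_+)$.

The set of times that occur has a natural density. This density is always less than one, and it is positive exactly when there is a MUPO.

\item[({\it ii})] {\bf Correction to the power law.} Let $\omega_*$ be irrational, with partial quotients $a_k$ and convergents $p_k/q_k$. Then, for $\tau\ge3$,
\begin{equation}\label{eq.main}
Q(\tau)=\frac{C}{\tau^2}+\frac{M(\tau)+S(\tau)+O(E(\tau))}{\tau^3},\qquad
E(\tau)=\sum_{k\ge0}\frac{\tau}{q_k}\min\Big(1,\frac{q_{k+1}^2}{\tau^2}\Big).
\end{equation}
Here $|S|\le M/2\lesssim\ln\tau$, $E=o(\tau)$, and $1\le E\lesssim\max\{a_{k+1}:q_k\le\tau\}$. If $\omega_*$ is rational with denominator $q$, then
\begin{equation}\label{eq.rational}
Q(\tau)=\frac{C}{\tau^2}-\frac{w_*}{\sqrt{\kappa q}}\,\frac1{\tau^{5/2}}+O(\tau^{-3}).
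\end{equation}
In particular, $\tau^2Q(\tau)\to C<\infty$ for every $r$.

\item[({\it iii})] {\bf Typical mushrooms.} Let
\[
B=\frac\pi8(1+\rho)^3,\qquad \sigma^2=\frac{\pi^3}{960}(1+\rho)^6\,\frac{\sqrt{1-r^2}}{r}.
\]
For Lebesgue almost every $r$ we have $M(\tau)\sim B\ln\tau$ and, for every real $y$,
\begin{equation}\label{eq.clt}
\lim_{X\to\infty}\frac1{\ln X}\sum_{3\le\tau\le X}\frac1\tau\,
\mathbf 1\Big[\frac{\tau^3Q(\tau)-C\tau-M(\tau)}{\sigma\sqrt{\ln\tau}}\le y\Big]
=\frac1{\sqrt{2\pi}}\int_{-\infty}^ye^{-x^2/2}dx .
\end{equation}
Moreover, let $\varphi$ be a positive nondecreasing function. If $\sum_k1/\varphi(k)<\infty$, then for almost every $r$ the ratio
\begin{equation}\label{eq.ratio}
\frac{\tau^3Q(\tau)-C\tau}{\varphi(\ln\tau)}
\end{equation}
tends to zero. If the series diverges, then for almost every $r$ its lower limit is $-\infty$.
\end{itemize}

For a typical mushroom, $Q(\tau)-C/\tau^2$ is therefore asymptotic to $B\ln\tau/\tau^3$ along a set of times of logarithmic density one. Over all times it is $o(\tau^{-3}\ln\tau\,(\ln\ln\tau)^{1+\epsilon})$ for every $\epsilon>0$, but it is not $O(\tau^{-3}\ln\tau\ln\ln\tau)$.

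\section{MUPOs and Farey fractions}\label{sec.farey}

\subsection{Equivalent rotation}

As in Ref.~\cite{amk}, we unfold the hat into a disk with a horizontal slit of length $2r$. By mirror symmetry it suffices to consider counterclockwise motion. Let a chord have distance $l=\cos(\pi\lambda/2)<r$ from the center, and let its midpoint have polar angle $\pi x$. A reflection in the arc preserves $l$ and replaces $x$ by $x+\lambda$. The chord crosses the slit on the ray of polar angle $p\pi$ exactly when
\[
|x-p|<h/2,\qquad h=\frac2\pi\arccos\frac lr<\lambda .
\]
The entering chords form the set $0<l<r$, $|x|<h/2$, with probability measure $(\pi/2r)\,dx\,dl$.

Suppose that the trajectory first returns to the slit after $n$ reflections in the arc, with $|x+n\lambda-p|<h/2$. In between it crosses the horizontal diameter $p-1$ times, and these crossings are the reflections in the flat parts of the hat. Hence $T=n+p$. With $\omega=\lambda/(1+\lambda)$, $y=x/(1+\lambda)$ and $H=h/(1+\lambda)$, we have
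\[
x+n\lambda-p=(1+\lambda)(y+T\omega-p).
\]
Since $h<\lambda<1$, the solutions with $n\ge1$ correspond to those with $T\geq1$, in the same order. So $T$ is the first return time of the rotation $y\mapsto y+\omega \pmod 1$ to an interval of length $H(\omega)<\omega$. In particular $T\ge 2$. The probability measure becomes $w(\omega)\,dy\,d\omega$, with $H$ and $w$ as in Eq.~(\ref{eq.Hw}).

A family of periodic orbits with $\omega=p/q$ avoids the hole when $qH(p/q)<1$. This is the MUPO condition of Ref.~\cite{amk}, with the border included. Our $q$ is the period $t_0$ of that work if the orbit in the disk has an odd number of vertices, and $t_0/2$ if the number is even.

We need two properties of $H$. First, $h'(\lambda)=\sqrt{(1-l^2)/(r^2-l^2)}$ is decreasing in $\lambda$. Therefore
\[
H''(\omega)=(1+\lambda)^3h''(\lambda)<0,
\]
and $H'(1/2)=2/r-1>0$. Thus $H$ is strictly concave and increases from $H(\omega_*)=0$ to $H(1/2)=1/2$. Second, $\arccos c$ equals $\sqrt{1-c}$ times a smooth positive function on $[0,1]$. Expanding at $\omega_*$ gives
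\begin{equation}\label{eq.sqrt}
H(\omega)=\sqrt{(\omega-\omega_*)/\kappa}\;G(\omega),\qquad G\text{ smooth and positive on }\Omega,\quad G(\omega_*)=1 .
\end{equation}

\subsection{Recurrences at fixed angle}\label{ssec.fixed}

Let $\tau\geq2$, and let an irrational $\omega$ lie between consecutive Farey fractions $v_\pm$ of order $\tau-1$. We call $(v_-,v_+)$ a Farey interval. Its length is $1/(q_-q_+)$, and $q_-+q_+\ge\tau$.

Every integer vector can be written as $(j,p)=m(q_-,p_-)+m'(q_+,p_+)$, and then $j\omega-p=m\alpha-m'\beta$. If $j>0$ and $m,m'$ are not both positive, this displacement is at least $\alpha$ or at most $-\beta$. This covers all $0<j<q_-+q_+$.

Take the hole to be $[0,H)$. It follows that a point $y$ of the hole has $T\ge\tau$ exactly when $H-\alpha\le y<\beta$. Therefore
\begin{equation}\label{eq.Q}
Q(\tau)=\int_\Omega u\,w\,d\omega,\qquad u=\min(\alpha,\beta,H,\alpha+\beta-H)_+ .
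\end{equation}

Such a point can return at time $\tau$ only if $q_-+q_+=\tau$ and $m=m'=1$. It does so when $0\le y+\alpha-\beta<H$. The points with $T=\tau$ thus fill the interval from $\max(0,H-\alpha,\beta-\alpha)$ to $\min(H,\beta,H+\beta-\alpha)$. Its length is the positive part of the smallest of
\[
\alpha+\beta-H,\quad\alpha+H-\beta,\quad\beta+H-\alpha,\quad\alpha,\quad\beta,\quad H .
\]
Each of the last three is the average of two of the first three, so it can be dropped. For the same reason the expression vanishes outside $(v_-,v_+)$. This proves Eq.~(\ref{eq.P}).

\subsection{Distribution of the MUPOs}\label{ssec.distribution}

By Eq.~(\ref{eq.sqrt}), there is a constant $c_1$ such that every MUPO satisfies
\begin{equation}\label{eq.close}
0\le v-\omega_*\le c_1/q^2 .
\end{equation}
Distinct fractions with denominators in $[Y,2Y]$ differ by at least $1/(4Y^2)$. Hence, for any fixed $c$, the number of fractions with $|v-\omega_*|\le c/q^2$ and $Y\le q\le2Y$ is bounded uniformly in $Y$. We refer to this property as {\it sparseness}. It implies that $\sum 1/q$ converges over MUPOs and that $O(\ln X)$ MUPOs have $q\le X$. For rational $\omega_*$, Eq.~(\ref{eq.close}) allows only finitely many MUPOs.

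For typical $\omega_*$ we need the joint distribution of $\xi=q^2(v-\omega_*)$ and $\zeta=\bar p/q \pmod 1$. We claim that for almost every $\omega_*$, and all bounded Riemann integrable $F$ supported in a bounded range $0<\xi<\xi_0$,
\begin{equation}\label{eq.equi}
\lim_{X\to\infty}\frac1{\ln X}\sum_{q\le X}F(\xi,\zeta)=\frac6{\pi^2}\int_0^\infty\!\!\int_0^1F\,d\zeta\,d\xi ,
\end{equation}
where the sum runs over all fractions.

We follow the counting method of Refs.~\cite{agt,apt}, which rests on two standard facts. For almost every $\omega_*$, the orbit $\mathrm{diag}(e^{-t},e^t)\mathcal L$, $t\ge0$, of the lattice $\mathcal L=\{(q,p-q\omega_*):p,q\in\mathbb Z\}$ is equidistributed for the Haar probability measure on unimodular lattices. By Siegel's formula, the primitive vectors of a Haar-random lattice have mean density $6/\pi^2$.

Given a primitive lattice vector $x=(x_1,x_2)$ with $x_1>0$, choose a lattice vector $x'$ with $x_1'x_2-x_2'x_1=1$. Put $\xi=x_1x_2$ and $\zeta=x_1'/x_1\pmod1$. These quantities are invariant under the diagonal flow, and on $\mathcal L$ they agree with those defined above.

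Let $\hat F$ be the sum of $F(\xi,\zeta)$ over the primitive vectors with $1\le x_1<e$. It is almost everywhere continuous. It is also bounded, because the slopes of the contributing vectors lie in $(0,\xi_0)$ and differ by at least $e^{-2}$. In the coordinates $(x,\zeta)$ the Haar measure of $SL_2(\mathbb R)$ is a multiple of $dx\,d\zeta$. Siegel's formula fixes the multiple, so the mean of $\hat F$ is the right side of Eq.~(\ref{eq.equi}). Finally, each fraction with $e\le q\le X$ contributes to $\hat F$ during one unit of time in $0\le t\le\ln X$. The time integral of $\hat F$ therefore equals the sum in Eq.~(\ref{eq.equi}) up to a bounded error, which proves the claim.

One consequence is that the periods of the MUPOs are rarely close to simple ratios. Fix an integer $D$ and $0<\eta<1/(2D)$. Call two distinct MUPOs $v,v'$ {\it resonant} if $|q'/q-m/m'|<\eta$ for some integers $1\le m,m'\le D$. By Eq.~(\ref{eq.close}), the integer $d=pq'-p'q$ then satisfies $0<|d|\le2c_1D$. Also $q'/q\equiv d\zeta\pmod 1$. So $\zeta$ lies in a fixed finite union of intervals of total length $O_D(\eta)$. By sparseness each $v$ has $O_D(1)$ partners, and Eq.~(\ref{eq.equi}) gives
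\begin{equation}\label{eq.nonres}
\limsup_{X\to\infty}\frac{\#\{\text{resonant pairs with }q,q'\le X\}}{\ln X}=O_D(\eta).
\end{equation}

\section{MUPOs and recurrence times}\label{sec.proofs}

\subsection{({\it i}) Recurrence times that occur}

The integrand in Eq.~(\ref{eq.P}) is positive when $|\alpha-\beta|<H<\alpha+\beta$. So $p/T$ contributes exactly when the graph of $H$ meets the open triangle $\Delta$ with vertices
\[
(v_-,1/q_-),\qquad(p/T,0),\qquad(v_+,1/q_+).
\]
This happens for $p/T=1/2$, and it never happens for $p/T>1/2$, where $v_-\geq1/2$.

Let $p/T<1/2$, so that $v_+\le1/2$. The set $K=\{(\omega,z):\omega\in\Omega,\ 0\le z\le H(\omega)\}$ is closed and convex. Since $\Delta$ is open and connected, it meets the graph of $H$ exactly when it has points both in $K$ and outside $K$.

It has points outside $K$ exactly when one of its vertices is outside $K$. This means that $v_-<\omega_*$ or that a parent is a MUPO. If $p/T\ge\omega_*$, it has points of $K$ near its lowest vertex; for $p/T=\omega_*$ this uses the infinite slope of $H$ there. If $p/T<\omega_*$, it has points of $K$ exactly when its side $z=T\omega-p$ passes below the graph of $H$ between $\omega_*$ and $v_+$. These are conditions (a) and (b).

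To find the density, note that the fractions having $p/q$ as left or right parent have the denominators $T>q$ with $pT\equiv-1$ or $pT\equiv1\pmod q$, respectively. Let $\mathcal A$ be the union of these progressions over all MUPOs, keeping only the first one if $p/q=\omega_*$.

By (a) and (b), the set of times that occur differs from $\mathcal A$ only at denominators of fractions with $v_-<\omega_*<v_+$. These fractions are the successive mediants that approach $\omega_*$. They are finite in number if $\omega_*$ is rational. Otherwise the gaps between their denominators tend to infinity, so these denominators have density zero.

The progressions with $q>Y$ have upper density at most $2\sum_{q>Y}1/q$, which tends to zero. Hence $\mathcal A$ has a density, and it is positive exactly when there is a MUPO.

Now choose $Y$ with $2\sum_{q>Y}1/q<1$, and let $N$ be a common multiple of the periods $q\le Y$. Members of a progression are coprime to its period, so no multiple of $N$ belongs to a progression with $q\le Y$. A MUPO with $q>Y$ covers at most $2(X/q+1)$ of the first $X$ multiples of $N$, and only $O(\ln NX)$ MUPOs cover any of them. A positive proportion of the multiples of $N$ is thus missed, and the density is less than one. This completes the proof of ({\it i}).

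As an example, take $r=1/2$, so that $\omega_*=2/5$. For $p/q\in(2/5,1/2]$, concavity gives $H(p/q)\ge5(p/q-2/5)\ge1/q$. The border is therefore the only MUPO. The fraction $1/3$ fails (b), because the line $3\omega-1$ is tangent to $H$ at $1/2$. The times that occur are $5$ and $2,7,12,17,\dots$. This agrees with Ref.~\cite{miya}, where only reflections in the arc are counted, and with the period five seen in Ref.~\cite{amk}.

\subsection{({\it ii}) Correction to the power law}\label{ssec.tail}

Fix $\tau\ge3$. We assign each Farey interval of order $\tau-1$ to its endpoint with the smaller denominator. Let $I_v$ be the part of the integral in Eq.~(\ref{eq.Q}) that comes from the intervals assigned to $v=p/q$. There are at most two of them.

Since $q_+\alpha+q_-\beta=1$, we have $u\le\min(\alpha,\beta)\le1/\tau$. The other endpoint has denominator at least $\tau/2$, so each interval has length at most $2/(q\tau)$. Thus
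\begin{equation}\label{eq.trivial}
\tau^3I_v\lesssim\tau/q .
\end{equation}

For $v\neq\omega_*$, put $\tau_v=1/|q\omega_*-p|$. This is the time needed to distinguish $v$ from the border. We call a MUPO {\it resolved} if $\tau\ge\Lambda\tau_v$, where $\Lambda$ is a large constant depending only on $r$.

\medskip\noindent{\bf A resolved family.} We show that, uniformly over resolved MUPOs,
\begin{equation}\label{eq.family}
\tau^3I_v=c_v\Big(\frac\tau q+2\Big)+f_v\Big(\frac{\tau-1/2}q\Big)+O\Big(\frac{\tau_v^2}{q\tau}+\frac1q\Big).
\end{equation}

Write $\delta=v-\omega_*=1/(q\tau_v)$, $z=H(v)$ and $z'=H'(v)$. By Eqs.~(\ref{eq.sqrt}) and (\ref{eq.close}),
\[
q\sqrt\delta\lesssim1,\qquad q\lesssim\tau_v,\qquad z'\lesssim\delta^{-1/2}\lesssim\tau_v .
\]
The right and left Farey neighbors of $v$ have denominators $s_\pm\in[\tau-q,\tau-1]$, with $s_\pm\equiv\mp\bar p\pmod q$. For large $\Lambda$ we have $q\le\tau/4$, so both adjacent intervals are assigned to $v$. On them,
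\[
\omega=v\pm\varepsilon,\qquad0<\varepsilon<\frac1{qs_\pm}\le\frac2{q\tau}\le\frac{2\delta}\Lambda,\qquad
\{\alpha,\beta\}=\{q\varepsilon,\ 1/q-s_\pm\varepsilon\}.
\]
Here $H\gtrsim\sqrt\delta$, while $q\varepsilon\lesssim\sqrt\delta/\Lambda$. So $q\varepsilon<H$ for large $\Lambda$, and Eq.~(\ref{eq.Q}) reduces to
\begin{equation}\label{eq.tent}
u=\min\big(q\varepsilon,\ 1/q-H-(s_\pm-q)\varepsilon\big)_+ .
\end{equation}

On these intervals $|H''|\lesssim\delta^{-3/2}$. Hence $|H-(z\pm z'\varepsilon)|\le\nu$, with
\[
\nu\lesssim\frac{\delta^{-3/2}}{q^2\tau^2}\lesssim\frac{\tau_v^2}{q\tau^2}\lesssim\frac1q .
\]
Put $g=1/q-z$ and $\tilde s_\pm=s_\pm\pm z'$, so that $\tilde s_\pm=\tau+O(\tau_v)$. Then $u$ lies between the two tent functions
\[
\min\big(q\varepsilon,\ g'-(\tilde s_\pm-q)\varepsilon\big)_+,\qquad g'=g-\nu\ \text{ and }\ g'=g+\nu .
\]
The smaller tent is supported within the Farey interval, because $u$ vanishes at the far endpoint. The area of a tent is $q(g'_+)^2/[2\tilde s_\pm(\tilde s_\pm-q)]$. Since $g\le1/q$, we obtain
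\begin{align*}
\tau^3\int u\,d\varepsilon&=\frac{(1-qz)^2\,\tau^3}{2q\,\tilde s_\pm(\tilde s_\pm-q)}+O(\tau\nu)\\
&=(1-qz)^2\Big[\frac\tau{2q}+\frac{\tau-s_\pm\mp z'}q+\frac12\Big]+O\Big(\frac{\tau_v^2}{q\tau}\Big).
\end{align*}

The terms $\mp z'/q$ can be large, but they cancel when the two sides are added. Replacing $w(\omega)$ by $w(v)$ changes $\tau^3I_v$ by $O(q^{-2})$. Finally, $\tau-s_\pm$ is the integer in $[1,q]$ congruent to $\tau\pm\bar p$, so
\[
\frac{\tau-s_\pm}q=\psi\Big(\frac{\tau-1/2\pm\bar p}q\Big)+\frac12+\frac1{2q}.
\]
Adding the two sides gives Eq.~(\ref{eq.family}).

\medskip\noindent{\bf Irrational border.} Define $R_v$ as $\tau^3I_v$ minus the terms of $v$ in $C\tau+M(\tau)+S(\tau)$. Then
\begin{equation}\label{eq.sumR}
\tau^3Q(\tau)-C\tau-M(\tau)-S(\tau)=\sum_vR_v .
\end{equation}
We claim that $R_v=0$ unless $q\lesssim\tau_v$, and that
\begin{equation}\label{eq.R}
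|R_v|\lesssim\frac\tau q\min\Big(1,\frac{\tau_v^2}{\tau^2}\Big)+\frac1q .
\end{equation}
For a resolved MUPO this is Eq.~(\ref{eq.family}). For any other MUPO we have $\tau_v>\tau/\Lambda$, and the bound follows from Eq.~(\ref{eq.trivial}).

It remains to consider a fraction $v$ that is not a MUPO but has $I_v\ne0$. The linear function $\alpha+\beta$ takes the values $1/q_\pm$ at $v_\pm$. If both endpoints of an interval lie in $\Omega$ and neither is a MUPO, concavity gives $H\ge\alpha+\beta$ throughout, so $u=0$. Hence an interval assigned to $v$ either contains $\omega_*$ or has a MUPO as its other endpoint.

Let $q'\ge\max(q,\tau/2)$ be the denominator of that other endpoint. In both cases $|v-\omega_*|\le(1+c_1)/(qq')$, which gives $\tau_v\gtrsim\tau>q$. The claim again follows from Eq.~(\ref{eq.trivial}).

We now sum Eq.~(\ref{eq.R}), using standard facts on continued fractions~\cite{khinchin}. If $v$ is not a convergent of $\omega_*$, Legendre's theorem gives $\tau_v\le2q$. The first term in Eq.~(\ref{eq.R}) is then $O(\min(\tau/q,q/\tau))$. By sparseness these terms, and all the terms $1/q$, add up to $O(1)$. If $v=p_k/q_k$, then $\tau_v<2q_{k+1}$, and the first term is at most four times the $k$th term of $E(\tau)$. The term of $E$ with $q_k\le\tau<q_{k+1}$ is at least one. This proves Eq.~(\ref{eq.main}).

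The bounds on $S$ and $M$ follow from $|\psi|\le1/2$ and sparseness. The $k$th term of $E$ equals
\begin{equation}\label{eq.Ek}
\frac{q_{k+1}}{q_k}\min\Big(\frac\tau{q_{k+1}},\frac{q_{k+1}}\tau\Big),
\end{equation}
and it is at most $\tau/q_k$. Since $q_{k+2}\ge2q_k$, the stated upper bound on $E$ follows. Dominated convergence gives $E/\tau\to0$.

\medskip\noindent{\bf Rational border.} Let $\omega_*=p/q$. For large $\tau$, the finitely many other MUPOs are resolved, and only intervals adjacent to a MUPO contribute. The interval to the left of $\omega_*$ lies outside $\Omega$. On the interval to its right we have $\varepsilon\lesssim1/\tau$, so $q\varepsilon<H$ and Eq.~(\ref{eq.tent}) holds.

The two branches of the minimum meet at the point $\varepsilon_1$ with $s_+\varepsilon_1=1/q-H(\omega_*+\varepsilon_1)$. By Eq.~(\ref{eq.sqrt}),
\[
\varepsilon_1=\frac1{q\tau}\Big[1-\sqrt{\frac q{\kappa\tau}}+O(\tau^{-1})\Big].
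\]
Beyond $\varepsilon_1$, the function $u$ falls from $O(\tau^{-1})$ to zero with slope at most $-(s_+-q)$. Thus $I_{\omega_*}=w_*q\varepsilon_1^2/2+O(\tau^{-3})$, which gives Eq.~(\ref{eq.rational}) and completes the proof of ({\it ii}).

\medskip
The survival probability in discrete time is, up to normalization, the sum of the tail of $Q$. For irrational $\omega_*$, Eq.~(\ref{eq.main}) gives
\begin{equation}\label{eq.survival}
\sum_{\tau>N}Q(\tau)=\frac CN+\frac{M(N)}{2N^2}+O\Big(\frac{E(N)}{N^2}\Big).
\end{equation}
Indeed, each term of $S$ sums to zero over a period, so by partial summation it contributes $O(q/\max(q,N)^3)$. These contributions add up to $O(N^{-2})$, as do those of the terms of $M$ with $q\ge N$. The error term can be summed because $E(\tau)/\tau$ is nonincreasing. By ({\it iii}), the second term in Eq.~(\ref{eq.survival}) is asymptotic to $B\ln N/(2N^2)$ for almost every $r$.

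\subsection{({\it iii}) Typical mushrooms}

The map $r\mapsto\omega_*$ is a diffeomorphism, so we may work with almost every $\omega_*$. Besides Eq.~(\ref{eq.equi}) we use three classical results~\cite{khinchin,ew}. For almost every $\omega_*$, the mean of $\sqrt{a_1},\dots,\sqrt{a_k}$ is bounded, and $(\ln q_k)/k\to\pi^2/(12\ln2)\in(1,2)$. The Borel--Bernstein theorem states that, for any positive sequence $b_k$, the inequality $a_k\ge b_k$ holds infinitely often for almost every $\omega_*$ if $\sum1/b_k=\infty$, and for almost no $\omega_*$ otherwise.

\medskip\noindent{\bf Mean and variance.} For bounded $\xi>0$, Eq.~(\ref{eq.sqrt}) gives $c_v=w_*(1-\sqrt{\xi/\kappa})_+^2+O(q^{-2})$. The squared $L^2$ norm of $f_v$ over a period is
\[
\|f_v\|^2=c_v^2\Big[\frac16+2\int_0^1\psi(x)\psi(x+2\zeta)\,dx\Big],
\]
and the integral has zero mean in $\zeta$. We have $\int_0^1(1-\sqrt t)^2dt=1/6$ and $\int_0^1(1-\sqrt t)^4dt=1/15$. Equation~(\ref{eq.equi}) therefore yields
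\begin{equation}\label{eq.var}
\frac{M(X)}{\ln X}\to\frac{2w_*\kappa}{\pi^2}=B,\qquad
\frac1{\ln X}\sum_{q\le X}\|f_v\|^2\to\frac{w_*^2\kappa}{15\pi^2}=\sigma^2 ,
\end{equation}
where we used $w_*\kappa=\pi^3(1+\rho)^3/16$.

\medskip\noindent{\bf Gaussian law for $S$.} We use the product method of Salem and Zygmund~\cite{sz} and McLeish~\cite{mcleish}. The role of two-term resonances in such limit theorems is known from Ref.~\cite{ab}. Our frequencies are not integers and our functions vary from term to term, so we give the argument in full.

Let $L=\ln X$ and $\theta_v=X/q$. Let $x$ be uniform in $[1,2]$, with averages denoted by $\langle\cdot\rangle$, and set
\[
Z(x)=\sum_{q\le X}f_v(\theta_vx).
\]
As a function of $Xx$, each term has slope $O(1/q)$ and jumps only at integers. By sparseness, $S(\lceil Xx\rceil)=Z(x)+O(1)$ for almost every $x$. We show that $Z/\sqrt L$ converges in distribution to a centered normal law of variance $\sigma^2$.

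First we bound second moments. Let $F_v$ be functions of period one, mean zero and uniformly bounded variation, with $\|F_v\|\le\epsilon$. For $\theta_v\le\theta_{v'}$, integration by parts and the Cauchy--Schwarz inequality give
\[
|\langle F_v(\theta_vx)F_{v'}(\theta_{v'}x)\rangle|\lesssim\min(\theta_v/\theta_{v'},\epsilon^2)\le\epsilon\sqrt{\theta_v/\theta_{v'}} .
\]
By sparseness, for any set $\mathcal F$ of MUPOs with $q\le X$,
\begin{equation}\label{eq.L2}
\Big\langle\Big|\sum_{v\in\mathcal F}F_v(\theta_vx)\Big|^2\Big\rangle\lesssim\epsilon\,\#\mathcal F .
\end{equation}

Fix $D\ge4$, and let $f_v^D$ be the Fej\'er mean of $f_v$ of degree less than $D$. It has no larger variation than $f_v$, and $\|f_v-f_v^D\|\lesssim D^{-1/2}$. For $j\ge0$ put $A_j=2^{D+j(D^2+D)}$. The $j$th {\it block} consists of the MUPOs with $A_j\le\theta_v<2^{D^2}A_j$. Let $Y_j(x)$ be the sum of $f_v^D(\theta_vx)$ over this block, and let $V$ be the sum of $\|f_v^D\|^2$ over all blocks.

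Only $O(L/D+D)$ MUPOs with $q\le X$ lie outside the blocks. Using Eq.~(\ref{eq.L2}), we get
\begin{equation}\label{eq.approx}
\Big\langle\Big|Z-\sum_jY_j\Big|^2\Big\rangle+\Big|V-\sum_{q\le X}\|f_v\|^2\Big|\lesssim\frac L{\sqrt D}+D .
\end{equation}
There are $O(L)$ nonempty blocks. Each $Y_j$ is a sum of $O_D(1)$ exponentials with bounded coefficients, whose frequencies have modulus in $[A_j,A_{j+1}/4]$.

Next we show that
\begin{equation}\label{eq.square}
\frac1L\Big\langle\Big|\sum_jY_j^2-V\Big|\Big\rangle\to0 .
\end{equation}
The difference consists of $O_D(1)$ exponentials per block. Their frequencies are $m\theta_v+m'\theta_{v'}$, with $0<|m|,|m'|<D$ and $(v',m')\ne(v,-m)$. Fix $\eta<1/(2D)$.

If a frequency from block $j$ has modulus less than $\eta A_j$, then $m$ and $m'$ have opposite signs and $v,v'$ are resonant. By Eq.~(\ref{eq.nonres}), there are at most $O_D(\eta)L+o(L)$ such terms.

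The other frequencies from block $j$ have modulus in $[\eta A_j,A_{j+1}/2]$. When $j-i$ exceeds a constant depending on $\eta$, two such terms from blocks $i$ and $j$ have inner product $O(1/(\eta A_j))$. Since $A_j\ge2^j$, the sum of all these terms has mean square $O_{D,\eta}(L)$. Letting $X\to\infty$ and then $\eta\to0$ proves Eq.~(\ref{eq.square}).

Now fix a real $t$ and put
\[
\Pi=\prod_j\Big(1+\frac{itY_j}{\sqrt L}\Big)=1+\sum_j\frac{itY_j}{\sqrt L}\prod_{n<j}\Big(1+\frac{itY_n}{\sqrt L}\Big).
\]
All frequencies in the $j$th term have modulus at least $A_j-\frac14(A_1+\dots+A_j)\ge A_j/2$. For large $X$, the moduli of its coefficients add up to $O_{D,t}(L^{-1/2}(3/2)^j)$. Hence $\langle\Pi\rangle\to1$. Also $|\Pi|\le\exp(t^2\sum_jY_j^2/2L)=O_{D,t}(1)$.

For small real $b$ we have $e^{ib}=(1+ib)\exp(-b^2/2+O(|b|^3))$. It follows that
\[
\exp\Big(\frac{it}{\sqrt L}\sum_jY_j\Big)=\Pi\,\exp\Big(-\frac{t^2}{2L}\sum_jY_j^2+O_{D,t}(L^{-1/2})\Big).
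\]
By Eq.~(\ref{eq.square}), the average of the left side is $\exp(-t^2V/2L)+o(1)$. We let $X\to\infty$ and then $D\to\infty$. Equations~(\ref{eq.var}) and (\ref{eq.approx}) give $\langle e^{itZ/\sqrt L}\rangle\to e^{-\sigma^2t^2/2}$, as required.

Thus $S(\tau)/(\sigma\sqrt{\ln\tau})$ is asymptotically standard normal when $\tau$ is uniform in $(X,2X]$. Summing over dyadic ranges gives the same law in natural density, and hence in logarithmic density.

\medskip\noindent{\bf The error term.} We use the subadditivity of the square root. For $q_k\le X$ we apply Eq.~(\ref{eq.Ek}), and for $q_k>X$ the bound $\tau/q_k$. This gives
\[
\sum_{\tau\le X}\frac{\sqrt{E(\tau)}}\tau\lesssim1+\sum_{q_k\le X}\sqrt{a_{k+1}}\lesssim\ln X
\]
for almost every $\omega_*$. The times with $E(\tau)>Y$ therefore have upper logarithmic density $O(Y^{-1/2})$. So $E(\tau)/\sqrt{\ln\tau}\to0$ in logarithmic density, and Eq.~(\ref{eq.clt}) follows from Eq.~(\ref{eq.main}).

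\medskip\noindent{\bf Largest deviations.} Suppose that $\sum1/\varphi(k)<\infty$. Monotonicity gives $k=o(\varphi(k))$, and the Borel--Bernstein theorem gives $a_{k+1}=o(\varphi(k))$ almost everywhere. Since $k\le\ln q_k$ for large $k$, the quantities $M$, $S$ and $E$ are all $o(\varphi(\ln\tau))$. The ratio~(\ref{eq.ratio}) tends to zero.

Suppose that the series diverges, and put $b_k=\max(k,\varphi(2k))$. By Cauchy's condensation test, $\sum1/b_k$ diverges, also when restricted to odd $k$. By the Borel--Bernstein theorem, almost every $\omega_*$ has $a_j=O(j^2)$ and has $a_{k+1}/b_k\to\infty$ along a sequence of odd $k$.

Along this sequence take $v=p_k/q_k$, $q=q_k$, and any integer $\tau\in[q_{k+1}/4,q_{k+1}/2]$. Then $\tau/q$ is comparable to $a_{k+1}$, and
\[
0<\delta=v-\omega_*<\frac1{qq_{k+1}}\le\frac1{2q\tau}.
\]
In particular $q^2\delta\to0$, so $v$ is a MUPO with $c_v\to w_*$.

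On the Farey interval to the right of $v$, the integral of $u$ is at most that of $\min(\alpha,\beta)$, which is
\[
\frac1{2qs_+(q+s_+)}=\frac{1+o(1)}{2q\tau^2}.
\]
The interval to the left is cut off by the border. There the integral is at most $q\delta^2/2\le1/(8q\tau^2)$. Hence
\[
R_v\le-\Big(\frac38-o(1)\Big)\frac{w_*\tau}q .
\]
By Eqs.~(\ref{eq.R}) and (\ref{eq.Ek}), all other terms in Eq.~(\ref{eq.sumR}) add up to $O(1+k^2q_k/\tau)=O(k)$. Also $M+S=O(k)$, and $\varphi(\ln\tau)\le b_k$ for large $k$. The ratio~(\ref{eq.ratio}) therefore tends to $-\infty$ along these times. This completes the proof of ({\it iii}).

The last argument, with $\varphi(k)=k$, also shows why Eq.~(\ref{eq.clt}) needs logarithmic averaging. The normalized deviation tends to $-\infty$ on half of the times up to $q_{k+1}/2$, so the Gaussian law fails in natural density. Large partial quotients play a similar role for ergodic sums of rotations, where a temporal central limit theorem holds for quadratic irrationals~\cite{beck} but fails for almost every rotation number~\cite{ds}.

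\section{Conclusions}

The two effects reported in Ref.~\cite{amk} both follow from the position of a single concave curve, the size of the hole, among the triangles formed by Farey fractions. This description gives the probability of every recurrence time for every width, and it shows that a positive fraction of all times never occurs. It also gives the first correction to the power law. For a typical width the leading coefficient $C$ depends on the arithmetic of the border, whereas $B$ and $\sigma$ are smooth functions of the width. Our results concern circular hats, with time counted in reflections. We have not treated continuous time, elliptic hats or annular billiards. It would be interesting to know whether the logarithmic correction and its Gaussian fluctuations are common to all smooth borders at which MUPOs accumulate.

\begin{thebibliography}{99}
\bibitem{karney} C. F. F. Karney, Physica D {\bf 8}, 360 (1983).
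\bibitem{bun01} L. A. Bunimovich, Chaos {\bf 11}, 802 (2001).
\bibitem{amk} E. G. Altmann, A. E. Motter, and H. Kantz, Chaos {\bf 15}, 033105 (2005).
\bibitem{dietz} B. Dietz, T. Friedrich, M. Miski-Oglu, A. Richter, T. H. Seligman, and K. Zapfe, Phys. Rev. E {\bf 74}, 056207 (2006).
\bibitem{miya} T. Miyaguchi, {\it Escape time statistics for mushroom billiards}, arXiv:nlin/0612058.
\bibitem{afmkr} E. G. Altmann, T. Friedrich, A. E. Motter, H. Kantz, and A. Richter, Phys. Rev. E {\bf 77}, 016205 (2008).
\bibitem{dg} C. P. Dettmann and O. Georgiou, {\it Open mushrooms: stickiness revisited}, arXiv:1011.0782.
\bibitem{bun14} L. A. Bunimovich, J. Stat. Phys. {\bf 154}, 421 (2014).
\bibitem{dett} C. P. Dettmann, {\it How sticky is the chaos/order boundary?}, arXiv:1603.00667.
\bibitem{slater} N. B. Slater, Proc. Cambridge Philos. Soc. {\bf 63}, 1115 (1967).
\bibitem{bgz} F. P. Boca, R. N. Gologan, and A. Zaharescu, {\it The statistics of the trajectory in a certain billiard in a flat two-torus}, arXiv:math/0110217.
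\bibitem{bd} L. A. Bunimovich and C. P. Dettmann, {\it Open circular billiards and the Riemann hypothesis}, arXiv:nlin/0408009.
\bibitem{agt} J. S. Athreya, A. Ghosh, and J. Tseng, {\it Spiraling of approximations and spherical averages of Siegel transforms}, arXiv:1305.0296.
\bibitem{apt} J. Athreya, A. Parrish, and J. Tseng, {\it Ergodic theory and Diophantine approximation for translation surfaces and linear forms}, arXiv:1401.4148.
\bibitem{khinchin} A. Ya. Khinchin, {\it Continued Fractions} (University of Chicago Press, 1964).
\bibitem{ew} M. Einsiedler and T. Ward, {\it Ergodic Theory with a View towards Number Theory} (Springer, 2011).
\bibitem{sz} R. Salem and A. Zygmund, Proc. Natl. Acad. Sci. USA {\bf 33}, 333 (1947).
\bibitem{mcleish} D. L. McLeish, Ann. Probab. {\bf 2}, 620 (1974).
\bibitem{ab} C. Aistleitner and I. Berkes, Probab. Theory Relat. Fields {\bf 146}, 267 (2010).
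\bibitem{beck} J. Beck, {\it Probabilistic Diophantine Approximation} (Springer, 2014).
\bibitem{ds} D. Dolgopyat and O. Sarig, Ann. H. Lebesgue {\bf 1}, 127 (2018).
\end{thebibliography}

\end{document}
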